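\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ap}{\mathcal A^p_\mu}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Point evaluation for arbitrary weights]{Point evaluation on Bergman spaces of Dirichlet series with an arbitrary weight}
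\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the standard weights, the $p$-th power of the norm of point evaluation on the Bergman space of Dirichlet series $\Ap$ is known to have the order of the reproducing kernel. We treat every measure $\mu$ and every $0<p<\infty$. For $p\ne2$, the comparison with the kernel holds if and only if $\mu$ is doubling. In general the quotient is governed by one explicit parameter $M$. Its logarithm grows like $(\log M)^{1/3}$ when $p<2$. When $p>2$ the quotient is $M^{-\kappa_p}$ up to powers of $\log M$, with an explicit exponent $\kappa_p$.
\end{abstract}
\maketitle

\section{Introduction}

The Hardy spaces of Dirichlet series $\mathcal H^p$ go back to Hedenmalm, Lindqvist and Seip \cite{HLS} for $p=2$, and to Bayart \cite{Ba} for other exponents. Their Bergman counterparts were considered by McCarthy \cite{Mc} in the Hilbert case and by Bailleul and Lef\`evre \cite{BL} in general. Given a probability measure $\mu$ on $(0,\infty)$ whose support contains $0$, the space $\Ap$ is the completion of the Dirichlet polynomials for
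\[
\|f\|_{\Ap}^p=\int_0^\infty\|f(u+\cdot)\|_{\mathcal H^p}^p\,d\mu(u).
\]
The standard spaces $\mathcal A^p_\alpha$, $\alpha>-1$, correspond to $d\mu_\alpha=\frac{2^{\alpha+1}}{\Gamma(\alpha+1)}u^\alpha e^{-2u}du$.

A first thing to know about such a space is the norm of the evaluation $\delta_s$ at a point $s$ with $\sigma=\Re s>1/2$. For $p=2$, orthogonality gives
\[
\|\delta_s\|^2_{(\mathcal A^2_\mu)^*}=K_\mu(\sigma):=\sum_{n\ge1}\frac{n^{-2\sigma}}{w(\log n)},\qquad w(x)=\int_0^\infty e^{-2xu}\,d\mu(u).
\]
For other exponents, upper bounds and partial lower bounds were found in \cite{BL}. G\'omez-Cabello, Lef\`evre and Queff\'elec \cite{GLQ} settled the standard case: for $p\ge1$ and $\alpha>-1$,
\begin{equation}\label{old}
\|\delta_s\|^p_{(\mathcal A^p_\alpha)^*}\approx\Big(\frac{\sigma}{\sigma-1/2}\Big)^{\alpha+2},
\end{equation}
with constants depending on $p$ and $\alpha$. The right-hand side has the order of $K_{\mu_\alpha}(\sigma)$. Likewise, on $\mathcal H^p$ one has $\|\delta_s\|^p=\zeta(2\sigma)$ for all $p$. It is therefore natural to ask whether
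\begin{equation}\label{question}
\|\delta_s\|^p_{(\Ap)^*}\approx K_\mu(\sigma)\qquad(\sigma\to1/2^+)
\end{equation}
holds for all $\mu$ and $p$. We find exactly when it does, and how large the defect is otherwise.

Let $[x_-,x_+]$ be the interval of those $x\ge0$ at which $e^{-(2\sigma-1)x}/w(x)$ is at least $1/e$ times its maximum, and put
\[
M_\mu(\sigma)=\frac{x_+}{x_+-x_-}\ge1 .
\]
This number measures how concentrated the series $K_\mu(\sigma)$ is in the variable $\log n$. For $p>2$ we also put
\begin{equation}\label{kappa}
\kappa_p=Q\Big(\frac{p/2-1}{\log(p/2)}\Big)>0,\qquad Q(x)=x\log x-x+1 .
\end{equation}
Thus $\kappa_4=0.08607\ldots$ is the exponent of the multiplication table problem \cite{Fo}.

The paper is arranged as follows. Section \ref{back} gathers the background. In Section \ref{window} we study point evaluation on the polynomials of $\mathcal H^p$ whose frequencies lie in a given interval. Section \ref{embed} applies this to the local embedding problem. The main result, Theorem \ref{MAIN}, is proved in Section \ref{main}. It states that, with $M=M_\mu(\sigma)$ and $\sigma$ close to $1/2$,
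\begin{equation}\label{intro}
\begin{aligned}
e^{c(\log M)^{1/3}}&\lesssim\frac{\|\delta_s\|^p_{(\Ap)^*}}{K_\mu(\sigma)}\lesssim e^{C(\log M)^{1/3}}&&(0<p<2),\\
\frac{M^{-\kappa_p}}{(\log eM)^{6p}}&\lesssim\frac{\|\delta_s\|^p_{(\Ap)^*}}{K_\mu(\sigma)}\lesssim M^{-\kappa_p}&&(2<p<\infty).
\end{aligned}
\end{equation}
No hypothesis is made on $\mu$, and all the constants depend on $p$ only. We deduce that, for $p\ne2$, \eqref{question} holds if and only if $\mu$ is \emph{doubling}, meaning that $\mu((0,2u])\le C\mu((0,u])$ for all $u>0$. In that case, for every $0<p<\infty$ and $\sigma>1/2$,
\begin{equation}\label{doubling}
\|\delta_s\|^p_{(\Ap)^*}\approx1+\frac1{(\sigma-\frac12)\,\mu\big((0,\sigma-\frac12]\big)},
\end{equation}
with constants depending also on $\mu$. This contains \eqref{old}. We do not determine the best constants $c,C$ in \eqref{intro}, nor the exact power of $\log eM$.

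The earlier work closest to Section \ref{window} is the following. De la Bret\`eche, Munsch and Tenenbaum \cite{BMT} minimised the weighted multiplicative energy of $[1,N]$. This is essentially the case $p=4$ of Theorem \ref{W} for an interval of bounded length and non-negative coefficients. They found the exponent $\kappa_4$, with better logarithmic factors than ours. For $p<2$, Harper's theorem \cite{Ha} gives the lower bound $(\log M)^{p/4}$ for intervals of bounded length. The ideas that we borrow from these and other papers are pointed out where they occur.

We write $A\lesssim B$ when $A\le CB$, and $A\approx B$ when also $B\lesssim A$. Unless otherwise stated, constants depend on $p$ only. The letter $\ell$ always denotes a prime, and $q=p/2$.

\section{Background on the spaces \texorpdfstring{$\mathcal H^p$ and $\Ap$}{Hp and Ap}}\label{back}

\subsection{The \texorpdfstring{$\mathcal H^p$}{Hp} spaces}
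Let $f(s)=\sum a_nn^{-s}$ be a Dirichlet polynomial. Its \emph{spectrum} is $\{\log n:a_n\neq0\}$. Its Bohr lift $\mathcal Bf$ is obtained by replacing each $\ell^{-s}$ by a variable $z_\ell$. We view $\chi\in\T^\infty$ as a completely multiplicative function whose values $\chi(\ell)$ are independent and uniform on $\T$, and write $\E$ for the expectation. We set
\[
f_u(s)=f(s+u),\qquad f_\chi(s)=\sum a_n\chi(n)n^{-s},\qquad \|f\|_p^p=\|f\|_{\mathcal H^p}^p=\E|f_\chi(0)|^p .
\]
The law of the random function $f_\chi$ is invariant under vertical translations.

We shall use three known inequalities. For a polynomial $F$ in $d$ variables, $\xi$ in the open polydisc and $p>0$, one has \cite{CG}
\begin{equation}\label{CG}
|F(\xi)|^p\le\prod_j(1-|\xi_j|^2)^{-1}\int_{\T^d}|F|^p .
\end{equation}
If $\mathcal Bf$ is homogeneous of degree $k$ and $p\ge2$, then \cite{We,Ba}
\begin{equation}\label{hyper}
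\|f\|_p^2\le q^k\|f\|_2^2 .
\end{equation}
Finally, if $X$ is a finite sum $\sum a_\ell\chi(\ell)$ or $\sum_{\ell\ne\ell'}a_{\ell\ell'}\chi(\ell)\overline{\chi(\ell')}$, then
\begin{equation}\label{KB}
\|X\|_{L^r}\le C_r\|X\|_{L^2}\qquad(0<r<\infty).
\end{equation}
This follows from the Khintchine--Bonami inequality \cite{Bo} on multiplying the $\chi(\ell)$ by independent signs.

\begin{lemma}\label{basic}
Let $0<p<\infty$.
\begin{enumerate}[(i)]
\item If $f\ne0$ has spectrum in $[x,y]$, then $u\mapsto\log\|f_u\|_p$ is convex on $\R$, with slopes in $[-y,-x]$. In particular $\|f_u\|_p\le\max(e^{-xu},e^{-yu})\|f\|_p$.
\item Let $F$ be a random entire function with $\E|F(z)|^p\le A$ whenever $z$ is within distance $\varrho$ of a segment $S$. Then $\E\sup_S|F|^p\le(1+|S|/\varrho)A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\log\E|f_\chi(z)|^p$ is subharmonic and depends only on $\Re z$, so it is convex in $\Re z$. Its slopes at $\pm\infty$ are given by the extreme terms of $f$. This proves (i). For (ii), bound $|F|^p$ at each point of $S$ by its mean over the disc of radius $\varrho$.
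\end{proof}

\subsection{Sums over primes}
The prime number theorem with its classical error term and Chebyshev's bound give
\begin{gather}
\sum_{x<\log\ell\le y}\ell^{-1-i\tau}=\int_x^ye^{-i\tau u}\frac{du}u+O(x^{-2})\qquad(1\le x\le y,\ |\tau|\le1),\label{PNT}\\
\sum_{x<\log n\le x+1}\frac{\Lambda(n)}n\lesssim1\qquad(x\in\R).\label{Cheb}
\end{gather}
If $|\alpha_\ell|\le A\ell^{-1/2}$ and $|\alpha'_\ell|\le A/\ell$ on a finite set of primes, Taylor's formula gives
\begin{equation}\label{mgf}
\E\exp\Re\sum\big(\alpha_\ell\chi(\ell)+\alpha'_\ell\chi(\ell)^2\big)\approx\exp\Big(\frac14\sum|\alpha_\ell|^2\Big),
\end{equation}
with constants depending on $A$ only. Let $y\ge H\ge1$, and let $G(s)=\sum\ell^{-1/2-s}$ be a sum over some of the primes with $\log\ell\le y$. By \eqref{Cheb} and \eqref{mgf}, $\E|e^{G_\chi(z)}|^2\lesssim e^{G(1/2)}$ for $|\Re z|\le1/y$. So Lemma \ref{basic}(ii) yields
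\begin{equation}\label{sup}
\E\sup_{0\le t\le1/H}|e^{G_\chi(it)}|^2\lesssim\frac yH\,e^{G(1/2)} .
\end{equation}

\subsection{The \texorpdfstring{$\Ap$}{Ap} spaces}
For every $p>0$, the norm of $\delta_s$ is the supremum of $|f(s)|/\|f\|_{\Ap}$ over non-zero Dirichlet polynomials. It depends only on $\sigma$. Write $\sigma=\frac12+\eps$ and
\[
\phi(x)=\frac{e^{-2\eps x}}{w(x)}\quad(x\ge0),\qquad\Phi=\max\phi .
\]
The function $\phi$ is log-concave by H\"older's inequality. It tends to $0$ because $w(x)\ge e^{-\eps x}\mu((0,\eps/2])$. Hence $\{\phi\ge\Phi/e\}$ is a compact interval $[x_-,x_+]$. We set $h=x_+-x_-$, so that $M_\mu(\sigma)=x_+/h$.

\begin{lemma}\label{profile}
Let $0<\eps\le1/2$. Then $h\ge1/(2\eps)$ and, with absolute constants,
\[
\phi(x)\le e^2\Phi e^{-|x-x_+|/h}\quad(x\ge0),\qquad K_\mu(\sigma)\approx\int_0^\infty\phi\approx\Phi h .
\]
\end{lemma}
\begin{proof}
Let $\phi(x_0)=\Phi$. Since $w$ decreases, $\phi(x_0+y)\ge\Phi e^{-2\eps y}$ for $y\geq0$, whence $h\ge1/(2\eps)\geq1$. By log-concavity, $\phi(x)\le\Phi e^{-|x-x_0|/h}$ outside $[x_-,x_+]$, and the pointwise bound follows. Finally $K_\mu(\sigma)=\sum\phi(\log n)/n$, and $\sum_{y\le\log n\le y+1}1/n\approx1$ for $y\ge0$.
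\end{proof}

\section{Dirichlet polynomials with spectrum in an interval}\label{window}

\begin{definition}
For $Y\ge H>0$, let $W_p(Y,H)$ be the supremum of $|g(1/2)|^p/\|g\|_p^p$ over the non-zero Dirichlet polynomials $g$ with spectrum in $[Y-H,Y]$.
\end{definition}

For $M\geq1$ we write
\begin{align*}
R_p^-(M)&=e^{c_p(\log M)^{1/3}},&R_p^+(M)&=e^{C_p(\log M)^{1/3}}&&(0<p<2),\\
R_p^-(M)&=M^{-\kappa_p}(\log eM)^{-6p},&R_p^+(M)&=M^{-\kappa_p}&&(2<p<\infty).
\end{align*}

\begin{theorem}\label{W}
Let $p\ne2$. There are positive constants $c_p$, $C_p$ and $H_0=H_0(p)$ such that, for $Y\ge H\ge H_0$,
\[
H\,R_p^-(Y/H)\lesssim W_p(Y,H)\lesssim H\,R_p^+(Y/H).
\]
\end{theorem}

Throughout this section $H\ge8$, $M=Y/H$, $L=\log M$ and $\cP=\{\ell:H<\log\ell\le Y\}$. When $p>2$ we put $\beta=(q-1)/(q\log q)$. Then $\beta<1<q\beta$, and a direct computation shows that
\begin{equation}\label{beta}
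\beta\log q=1-1/q,\qquad\kappa_p=Q(q\beta)=qQ(\beta).
\end{equation}

\subsection{The upper estimate}
The next lemma is the main tool. Its proof combines subharmonicity with the change of measure of Kahane and Peyri\`ere \cite{KP}.

\begin{lemma}\label{trace}
Let $r\ge1$ with $re^{-H/2}\le1/2$, and let $\xi(t)=(r\ell^{-1/2-it})_{\ell\in\cP}$. For every $p>0$ and every polynomial $F$ in the variables $(z_\ell)_{\ell\in\cP}$,
\[
H\int_{-1/H}^{1/H}|F(\xi(t))|^p\,dt\lesssim\E|F(\chi)|^p\times
\begin{cases}e^{CL^{1/3}}&\text{if }r=1,\\ M^{r^2-1}&\text{if }r>1,\end{cases}
\]
where the constants depend on $r$ only.
\end{lemma}

\begin{proof}
Put $\rho_\ell=r\ell^{-1/2}$ and
\[
P_t(z)=\prod_{\ell\in\cP}\frac{1-\rho_\ell^2}{|1-\rho_\ell\ell^{it}z_\ell|^2},\qquad
\Theta_t(\chi)=\Big(\ell^{-it}\frac{\rho_\ell+\chi(\ell)}{1+\rho_\ell\chi(\ell)}\Big)_{\ell\in\cP}.
\]
The law of $\Theta_t(\chi)$ has density $P_t$ on $\T^{\cP}$. Let
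\[
D=H\int_{-1/H}^{1/H}P_t\,dt,\qquad N(\chi)=H\int_{-2/H}^{2/H}P_\tau(\Theta_0(\chi))\,d\tau .
\]
Since $P_{t+\tau}\circ\Theta_t=P_\tau\circ\Theta_0$, we have $D\circ\Theta_t\le N$ for $|t|\le1/H$.

Write $\lambda\chi=(\lambda\chi(\ell))_\ell$, and let $d\lambda$ be the normalised measure on $\T$. The function $\lambda\mapsto F(\Theta_t(\lambda\chi))$ is holomorphic on the closed unit disc and equals $F(\xi(t))$ at $0$. By the subharmonicity of its log-modulus and Jensen's inequality,
\[
|F(\xi(t))|^p\exp\Big(-\int_\T\log N(\lambda\chi)\,d\lambda\Big)\le\int_\T\frac{|F|^p}{D}\big(\Theta_t(\lambda\chi)\big)\,d\lambda .
\]
The right-hand side has expectation $\E(|F|^pP_t/D)$. Integrating in $t$, we get
\begin{equation}\label{gamma}
\gamma\,H\int_{-1/H}^{1/H}|F(\xi(t))|^pdt\le\E|F|^p,\qquad\gamma:=\E\exp\Big(-\int_\T\log N(\lambda\chi)\,d\lambda\Big).
\end{equation}
It remains to bound $\gamma$ from below.

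The logarithm of the $\ell$-th factor of $P_\tau(\Theta_0(\chi))$ is
\[
\rho_\ell^2\big(2\cos(\tau\log\ell)-1\big)+2\rho_\ell\Re\big(\ell^{i\tau}\chi(\ell)\big)+\rho_\ell^2\Re\big((\ell^{2i\tau}-2\ell^{i\tau})\chi(\ell)^2\big)+O(\rho_\ell^3).
\]
For $|\tau|\le2/H$, let $y=y(\tau)=\min(Y,\max(H,1/|\tau|))$, so that $|\tau|y\le2$. By \eqref{PNT}, $\sum_\cP\cos(\tau\log\ell)/\ell=\log(y/H)+O(1)$. Set $B(y)=\sum_{H<\log\ell\le y}\ell^{-1/2}\chi(\ell)$. Then
\begin{equation}\label{Nbound}
N\lesssim H\int_{-2/H}^{2/H}(y/H)^{r^2}e^{2r\Re B(y)}\,V_\tau\,d\tau,
\end{equation}
where
\[
V_\tau=\Big(\frac yY\Big)^{r^2}\exp\Re\sum_{\ell\in\cP}\Big(2\rho_\ell\big(\ell^{i\tau}-\mathbf 1_{\log\ell\le y}\big)\chi(\ell)+\rho_\ell^2(\ell^{2i\tau}-2\ell^{i\tau})\chi(\ell)^2\Big).
\]
We have $\sum_{\log\ell\le y}|\ell^{i\tau}-1|^2/\ell\lesssim\tau^2y^2\lesssim1$, so \eqref{mgf} gives $\E V_\tau\lesssim1$.

\smallskip\noindent\emph{The case $r=1$.}
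Let $R=(1+L)^{1/3}$ and $B^*=\max_{H\le y\le Y}|B(y)|$. We first show that
\begin{equation}\label{ball}
\pi_0:=\mathbb P(B^*\le4R)\ge e^{-CR}.
\end{equation}
Split $\cP$ into $O(R)$ consecutive blocks, each with $\sum1/\ell\le R^2$. By Kolmogorov's inequality, the partial sums of $\ell^{-1/2}\chi(\ell)$ within a given block all have modulus at most $2R$ with probability at least $3/4$. This event is invariant under a common rotation of the variables of the block. Let $B$ be the sum over the earlier blocks and $\Delta$ the sum over the present one. Conditionally on the earlier blocks, with probability at least $1/4$ the event occurs and $\Re(\overline B\Delta)\le-\frac12|B||\Delta|$. The last inequality implies $|B+\Delta|\le\max(|B|,|\Delta|)$. If this happens for every block, then $B^*\le4R$, and \eqref{ball} follows.

Now let $V=\int_{|\tau|\le2/H}y(\tau)V_\tau\,d\tau$ and $V^\circ(\chi)=\int_\T V(\lambda\chi)\,d\lambda$. Then $\E V^\circ\lesssim1+L$. Since $B^*(\lambda\chi)=B^*(\chi)$, \eqref{Nbound} gives
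\[
\int_\T\log N(\lambda\chi)\,d\lambda\le O(1)+2B^*+\log V^\circ .
\]
By Markov's inequality, with probability at least $\pi_0/2$ we have both $B^*\le4R$ and $V^\circ\le2\,\E V^\circ/\pi_0$. On this event the right-hand side is at most $CR$. Hence $\gamma\ge e^{-C'R}$.

\smallskip\noindent\emph{The case $r>1$.}
By Jensen's inequality $\gamma\ge\exp(-\E\log N)$. For integers $0\le j\le L$, let $T_j$ be the set of $|\tau|\le2/H$ with $e^{-j-1}Y<y(\tau)\le e^{-j}Y$. Its measure is $O(e^j/Y)$. Put
\[
V^{(j)}=Ye^{-j}\int_{T_j}V_\tau\,d\tau,\qquad S_j=\sup_{\tau\in T_j}|B(Y)-B(y(\tau))| .
\]
Then $\E V^{(j)}\lesssim1$, and $\E S_j^6\lesssim(j+1)^3$ by Doob's inequality and \eqref{KB}. With $\eta=(r^2-1)/2$, \eqref{Nbound} gives
\[
N\lesssim M^{r^2-1}e^{2r\Re B(Y)}\sum_je^{2rS_j-2\eta j}V^{(j)},
\]
and therefore
\[
\log N\le O(1)+(r^2-1)L+2r\Re B(Y)+\sum_j(2rS_j-\eta j)_++\log\sum_je^{-\eta j}V^{(j)} .
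\]
Here $\E B(Y)=0$, and $(2rS_j-\eta j)_+\le(2rS_j)^6/(\eta j)^5$ for $j\ge1$. So $\E\log N\le(r^2-1)L+O(1)$, as required.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{W}]
Let $g$ have spectrum in $[Y-H,Y]$, with $\|g\|_p=1$. Let $\tilde g=\sum b_mm^{-s}$ be obtained by substituting $z_\ell=\ell^{-1/2}$ in $\mathcal Bg$ for all $\ell\le e^H$. It involves only the primes of $\cP$, and $\tilde g(1/2)=g(1/2)$. Moreover $\tilde g_u$ is obtained from $g_u$ by substituting $z_\ell=\ell^{-1/2+u}$ for the same primes. By \eqref{CG} and Lemma \ref{basic}(i),
\begin{equation}\label{tilde}
e^{pYu}\|\tilde g_u\|_p^p\le\prod_{\ell\le e^H}(1-\ell^{-1+2u})^{-1}\,e^{pYu}\|g_u\|_p^p\lesssim H\qquad(|u|\le1/H).
\end{equation}
For any Dirichlet polynomial $f$, the subharmonicity of $|e^{Yz}f(\frac12+z)|^p$ gives
\begin{equation}\label{mean}
|f(1/2)|^p\le\sup_{|u|\le1/H}e^{pYu}\,H\int_{-1/H}^{1/H}|f_u(\tfrac12+it)|^p\,dt .
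\end{equation}
Taking $f=\tilde g$ and $r=1$ in Lemma \ref{trace}, we obtain $|g(1/2)|^p\lesssim He^{CL^{1/3}}$. This settles the case $p<2$.

Let $p>2$. As in \cite{BS,BMT}, we separate the integers according to their number $\Omega(m)$ of prime factors. Let $\tilde g^{(k)}$ be the part of $\tilde g$ with $\Omega(m)=k$. Averaging over the rotations $\lambda\chi$ shows that $\|\tilde g_u^{(k)}\|_p\le\|\tilde g_u\|_p$. Take $r=\sqrt{q\beta}>1$. By homogeneity, $\tilde g^{(k)}_u(\frac12+it)=r^{-k}\mathcal B\tilde g^{(k)}_u(\xi(t))$. So \eqref{tilde}, \eqref{mean} and Lemma \ref{trace} give $|\tilde g^{(k)}(1/2)|^p\lesssim Hr^{-kp}M^{r^2-1}$. Summing a geometric series,
\begin{equation}\label{high}
\Big|\sum_{k>\beta L}\tilde g^{(k)}(1/2)\Big|^p\lesssim HM^{r^2-1-p\beta\log r}=HM^{-Q(q\beta)} .
\end{equation}

For the other terms, let $\vartheta(x)=e^{-2|x-Y|/H}$. From \eqref{tilde} with $u=\pm1/H$ and $\|\cdot\|_2\le\|\cdot\|_p$ we get $\sum|b_m|^2/\vartheta(\log m)\lesssim H^{2/p}$. Since $\beta<1$, the Cauchy--Schwarz inequality gives
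\[
\Big|\sum_{k\le\beta L}\tilde g^{(k)}(1/2)\Big|^2\lesssim H^{2/p}\beta^{-\beta L}\sum_m\frac{\beta^{\Omega(m)}}m\,\vartheta(\log m),
\]
where $m$ runs over the integers composed of primes of $\cP$. We have $\sum_m\beta^{\Omega(m)}/m\approx M^\beta$, so the terms with $\log m<Y/2$ contribute $O(e^{-M}M^\beta)$ to the last sum. For the remaining terms $1\le\frac2Y\sum_{n\mid m}\Lambda(n)$. By \eqref{Cheb}, they contribute at most
\[
\frac2Y\sum_d\frac{\beta^{\Omega(d)}}d\sum_{n\geq1}\frac{\Lambda(n)}n\,\vartheta(\log d+\log n)\lesssim\frac HYM^\beta=M^{\beta-1},
\]
with $d$ again composed of primes of $\cP$. Thus $|\sum_{k\le\beta L}\tilde g^{(k)}(1/2)|^p\lesssim HM^{-qQ(\beta)}$. We conclude by \eqref{high} and \eqref{beta}.
\end{proof}

\subsection{The lower estimate}
It suffices to treat $H\ge8$ and $M\ge M_0$, where $M_0=M_0(p)$ is as large as we wish. Indeed, for $M<M_0$ we have $W_p(Y,H)\ge W_p(Y,Y/M_0)$, and $Y/M_0\ge8$ if $H_0\ge8M_0$.

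The following lemma frees us from the constraint on the spectrum. The device of conditioning on all but a large prime and applying Plancherel's theorem is taken from Harper \cite{Ha}.

\begin{lemma}\label{transfer}
Let $F=\sum c_mm^{-s}\neq0$, with $c_m\ge0$ and $\sum c_m<\infty$, involve only primes with $H<\log\ell\le Y/2$. Suppose that $-F'(1/2)\le YF(1/2)/16$, and let
\[
Z=H\int_0^{1/H}|F_\chi(it)|^2\,dt .
\]
Then $W_p(Y,H)\gtrsim HM^{-q}F(1/2)^p/\,\E Z^q$.
\end{lemma}

\begin{proof}
Let $A(s)=\exp\big(\frac2p\sum_{\ell\le e^H}\ell^{-1/2-s}\big)$ and write $AF=\sum d_nn^{-s}$. We have $A(1/2)\approx H^{2/p}$, and $-A'(1/2)/A(1/2)=O(H)$ is at most $Y/16$. By Markov's inequality, the terms with $\log n\le Y/4$ carry at least half of $\sum d_nn^{-1/2}$.

Fix a smooth $\psi\ge0$, supported in $[-1,0]$, with $\psi\ge1$ on $[-\frac34,-\frac14]$. Define
\[
g(s)=\sum_{Y/2<\log\ell\le Y}\ell^{-1/2-s}\sum_nd_nn^{-s}\,\psi\Big(\frac{\log(n\ell)-Y}H\Big).
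\]
This is a Dirichlet polynomial with spectrum in $[Y-H,Y]$. Keeping the terms with $\log n\le Y/4$ and summing over $\ell$ by \eqref{PNT}, we find
\[
g(1/2)\gtrsim M^{-1}H^{2/p}F(1/2).
\]

Let $S(x)=\sum_nd_n\chi(n)\psi((x+\log n-Y)/H)$. It does not depend on the $\chi(\ell)$ with $\log\ell>Y/2$. Applying \eqref{KB} in these variables,
\[
\|g\|_p^p\lesssim\E\Big(\sum_{Y/2<\log\ell\le Y}\frac{|S(\log\ell)|^2}\ell\Big)^q .
\]
On a unit interval $I$ we have $\sup_I|S|^2\le2\int_I(|S|^2+|S'|^2)$. By \eqref{Cheb} and Plancherel's theorem, the inner sum is therefore
\[
\lesssim\frac1Y\int_\R(|S|^2+|S'|^2)\lesssim\frac{H^2}Y\int_\R|\widehat\psi(-Ht)|^2(1+t^2)\,|(AF)_\chi(it)|^2dt\lesssim\frac1M\sum_{m\in\Z}\omega_mX_m .
\]
Here $(\omega_m)$ is a fixed rapidly decreasing sequence and $X_m=H\int_{m/H}^{(m+1)/H}|(AF)_\chi(it)|^2dt$. The $X_m$ have the same law, and $A_\chi$ and $F_\chi$ are independent. Using \eqref{sup} with $y=H$, we get
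\[
\|g\|_p^p\lesssim M^{-q}\,\E X_0^q\le M^{-q}\,\E\sup_{0\le t\le1/H}|A_\chi(it)|^p\;\E Z^q\lesssim M^{-q}H\,\E Z^q .
\]
The lemma follows.
\end{proof}

For $p<2$ we use an Euler product whose exponent decreases from $2/p$ to about $1$ along the primes. This choice is suggested by the time-inhomogeneous branching Brownian motion of Fang and Zeitouni \cite{FZ}, where the exponent $1/3$ also appears.

\begin{proof}[Proof of the lower estimate for $p<2$]
Let $\nu=(1-q)/q$. Let $Y_1=c_0Y$, where $c_0=c_0(p)\le1/2$ is so small that $(1+\nu)\sum_{\log\ell\le Y_1}(\log\ell)/\ell\le Y/16$. Put $L_1=\log(Y_1/H)$ and $J=\lfloor L_1^{1/3}\rfloor$. For $0\le j\le J$, let
\[
y_j=He^{jL_1/J},\qquad G_j(s)=\sum_{H<\log\ell\le y_j}\ell^{-1/2-s},\qquad v_j=G_j(1/2)=\log(y_j/H)+O(1).
\]
The function $F=\exp\big(G_J+\frac\nu J\sum_{j=0}^{J-1}G_j\big)$ satisfies the hypotheses of Lemma \ref{transfer}. Define
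\[
U_j(t)=e^{2\Re G_{j,\chi}(it)-2v_j},\qquad X_j(t)=\frac{U_j(t)}{U_{j-1}(t)},\qquad T=\max_{0\le j\le J}\ \sup_{0\le t\le1/H}U_j(t).
\]
By \eqref{sup}, $\E T\lesssim J$. Since $U_{j-1}\le T\min(1,X_j^{-1})$ on $[0,1/H]$, we have there
\begin{equation}\label{point}
\frac{|F_\chi(it)|^2}{F(1/2)^2}=U_J\prod_{j=0}^{J-1}U_j^{\nu/J}\le T^\nu\prod_{j=1}^JX_j\min(1,X_j^{-\nu/J}).
\end{equation}

Fix $t$. The $X_j$ are independent. Let $v=v_j-v_{j-1}\ge J^2-O(1)$, and let $\widetilde\E$ be the expectation for the probability $\widetilde{\mathbb P}$ with density $X_j/\E X_j$. By \eqref{mgf}, $\widetilde\E X_j^z\approx e^{vz^2}$ for $0\le z\le2$, with absolute constants. Take $z=a/\sqrt v$, where $a$ is an absolute constant large enough to ensure $\frac12\widetilde\E X_j^z\ge e^{2a}$. Since $M_0$ is large, $z\le1$. The Paley--Zygmund inequality gives
\[
\widetilde{\mathbb P}(X_j\ge e^J)\ge\widetilde{\mathbb P}(X_j^z\ge e^{2a})\gtrsim1 .
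\]
Hence $\widetilde\E\min(1,X_j^{-\nu/J})\le e^{-c}$ for some $c=c(p)>0$. The last product in \eqref{point} thus has expectation at most $e^{-cJ}\E U_J\approx e^{-cJ}/M$.

We integrate \eqref{point} in $t$ and apply H\"older's inequality, noting that $\nu q/(1-q)=1$:
\[
\E Z^q\lesssim F(1/2)^p(\E T)^{1-q}(e^{-cJ}/M)^q\lesssim F(1/2)^pM^{-q}Je^{-cqJ}.
\]
Lemma \ref{transfer} gives $W_p(Y,H)\gtrsim HJ^{-1}e^{cqJ}$, and $J\approx L^{1/3}$.
\end{proof}

For $p>2$ we use integers with about $\beta L$ prime factors, subject to a ballot condition of the kind found in \cite{Fo,BMT}. The counting argument available for $p=4$ is replaced by a martingale estimate.

\begin{proof}[Proof of the lower estimate for $p>2$]
Let $y_j=HLe^{j/L}$, and let $J$ be the largest integer with $y_J\le Y/(16L)$. Then $e^{J/L}\approx M/L^2$ and $J\approx L^2$. For $1\le j\le J$, put
\[
I_j=\{\ell:y_{j-1}<\log\ell\le y_j\},\qquad G_j(s)=\sum_{\ell\in I_j}\ell^{-1/2-s},\qquad v_j=\sum_{\ell\in I_j}\frac1\ell=\frac{1+O(1/L)}L .
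\]
Let $k=\lfloor\beta J/L\rfloor\le L$. Let $\mathcal S$ be the family of the $k$-element sets $S\subset\{1,\dots,J\}$ with $|S\cap[1,j]|\le kj/J$ for all $j$. We take
\[
F=\sum_{S\in\mathcal S}\prod_{j\in S}G_j,\qquad\Sigma=F(1/2)=\|F\|_2^2=\sum_{S\in\mathcal S}\prod_{j\in S}v_j .
\]
Lemma \ref{transfer} applies, because $ky_J\le Y/16$.

Every $k$-element set has a cyclic shift in $\mathcal S$: start just after a maximum of $j\mapsto|S\cap[1,j]|-kj/J$. So $|\mathcal S|\ge\binom Jk/J$. As $k^2\lesssim J$, Stirling's formula gives
\begin{equation}\label{Sigma}
\Sigma\gtrsim\frac{(J/L)^k}{J\,k!}\gtrsim L^{-5/2}e^{(1-Q(\beta))J/L}\gtrsim L^{-5}M^{1-Q(\beta)} .
\end{equation}
We claim that
\begin{equation}\label{claim}
\|Z\|_{L^q}\lesssim L^6\Sigma .
\end{equation}
Granting this, Lemma \ref{transfer}, \eqref{Sigma} and \eqref{beta} give
\[
W_p(Y,H)\gtrsim H\Big(\frac{\Sigma}{ML^6}\Big)^q\gtrsim HM^{-\kappa_p}L^{-11q},
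\]
which suffices.

To prove \eqref{claim}, let $\E_j$ be the conditional expectation given the $\chi(\ell)$ with $\ell\in I_1\cup\dots\cup I_j$. Set $A_j(t)=\E_j|F_\chi(it)|^2$ and $Z_j=H\int_0^{1/H}A_j$. Then $(Z_j)$ is a martingale with $Z_0=\Sigma$ and $Z_J=Z$.

Write $F=\sum_{S'}F_{S'}\prod_{i\in S'}G_i$, where $S'\subset\{j+1,\dots,J\}$ and $F_{S'}$ involves only $G_1,\dots,G_j$. By orthogonality, $A_j(t)=\sum_{S'}|F_{S',\chi}(it)|^2\prod_{i\in S'}v_i$. Each non-zero $F_{S'}$ is homogeneous of degree at most $\beta j/L$. So \eqref{hyper} and \eqref{beta} yield
\begin{equation}\label{Aj}
\|A_j(t)\|_{L^q}\le q^{\beta j/L}\Sigma=e^{(1-1/q)j/L}\Sigma .
\end{equation}

Next write $F=F^{0}+G_jF^{1}$, where $F^{0}$ and $F^{1}$ do not involve $G_j$. With $\Gamma(t)=G_{j,\chi}(it)$, we have
\[
A_j=a+2\Re(b\Gamma)+c|\Gamma|^2,\qquad A_{j-1}=a+cv_j ,
\]
where $a,b,c$ are the images under $\E_{j-1}$ of $|F^0_\chi(it)|^2$, $F^1_\chi(it)\overline{F^0_\chi(it)}$ and $|F^1_\chi(it)|^2$. In particular $0\le c\le A_{j-1}/v_j$ and $|b|\le\sqrt{ac}\le A_{j-1}/\sqrt{v_j}$. Moreover
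\[
Z_j-Z_{j-1}=2\Re\Big(H\int_0^{1/H}b\Gamma\Big)+H\int_0^{1/H}c\,(|\Gamma|^2-v_j).
\]
As functions of $(\chi(\ell))_{\ell\in I_j}$, both integrals have the form required in \eqref{KB}. Let $\varkappa(\tau)=\sum_{\ell\in I_j}\ell^{-1-i\tau}$. Then
\[
\E\,\Gamma(t)\overline{\Gamma(t')}=\varkappa(t-t'),\qquad\operatorname{Cov}(|\Gamma(t)|^2,|\Gamma(t')|^2)=|\varkappa(t-t')|^2-\sum_{\ell\in I_j}\ell^{-2}\le v_j|\varkappa(t-t')| .
\]
By \eqref{PNT}, $|\varkappa(\tau)|\lesssim(1+y_j|\tau|)^{-1}$ for $|\tau|\le1$.

Divide $[0,1/H]$ into $n=\lceil y_j/H\rceil$ equal intervals $T_i$, and let $\alpha_i=H\int_{T_i}A_{j-1}$. Since $1/v_j\lesssim L$ and $\log n\lesssim L$, we obtain
\begin{align*}
\big(\E_{j-1}|Z_j-Z_{j-1}|^q\big)^{2/q}&\lesssim\frac{H^2}{v_j}\iint A_{j-1}(t)A_{j-1}(t')|\varkappa(t-t')|\,dt\,dt'\\
&\lesssim L\sum_{i,i'}\frac{\alpha_i\alpha_{i'}}{1+|i-i'|}\lesssim L^2|\alpha|_2^2,
\end{align*}
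where $|\alpha|_r=(\sum\alpha_i^r)^{1/r}$. Now $|\alpha|_1=Z_{j-1}$. Also, by \eqref{Aj} and $n\ge e^{j/L}$,
\[
\E|\alpha|_q^q\le n^{1-q}e^{(q-1)j/L}\Sigma^q\le\Sigma^q .
\]
We have $|\alpha|_2\le|\alpha|_1^{1-\theta}|\alpha|_q^\theta$, with $\theta=1$ if $q\le2$ and $\theta=q/(2q-2)>1/2$ if $q>2$. H\"older's inequality and $\|Z_{j-1}\|_{L^q}\le\|Z\|_{L^q}$ then give
\[
\|Z_j-Z_{j-1}\|_{L^q}\lesssim L\|Z\|_{L^q}^{1-\theta}\Sigma^\theta .
\]
Summing over $j$ and using $\Sigma\le\|Z\|_{L^q}$, we get $\|Z\|_{L^q}^\theta\lesssim L^3\Sigma^\theta$. This proves \eqref{claim}.
\end{proof}

\section{A word on the local embedding problem}\label{embed}

Let $E_p(N)$ be the least constant such that
\[
\int_0^1|f(\tfrac12+it)|^p\,dt\le E_p(N)\|f\|_p^p\qquad\text{for all }f=\sum_{n\le N}a_nn^{-s}.
\]
It is bounded in $N$ for $p=2$ by \cite{HLS}, and for $p>2$ by a recent theorem of Chen, Fang, Guo, Hou, Shao and Zhou \cite{Ch}, which we do not use. For $p<2$, Harper's theorem \cite{Ha} shows that $E_p(N)\gtrsim(\log\log N)^{p/4}$. The growth is in fact faster than any power of $\log\log N$.

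\begin{theorem}
Let $0<p<2$. Then $\log E_p(N)\approx(\log\log N)^{1/3}$ as $N\to\infty$.
\end{theorem}
\begin{proof}
Take $H=H_0$ and $Y=\log N$. By \eqref{mean} and Lemma \ref{basic}(i), $W_p(Y,H)\lesssim E_p(N)$. So the lower bound follows from Theorem \ref{W}.

For the upper bound, apply \eqref{CG} in the boundedly many variables $z'=(z_\ell)_{\ell\le e^H}$. This gives $|f(\frac12+it)|^p\lesssim\int|\mathcal Bf(z',\xi(t))|^p\,dz'$, with $r=1$ in the definition of $\xi(t)$. We then use Lemma \ref{trace} for each $z'$, and cover $[0,1]$ by $O(1)$ translates of $[-1/H,1/H]$.
\end{proof}

\section{Main result}\label{main}

\begin{theorem}\label{MAIN}
Let $0<p<\infty$, $p\ne2$. There is $\eps_0=\eps_0(p)>0$ such that, for every probability measure $\mu$ on $(0,\infty)$ with $0\in\operatorname{supp}\mu$ and every $s$ with $\frac12<\sigma\le\frac12+\eps_0$,
\[
R_p^-\big(M_\mu(\sigma)\big)\,K_\mu(\sigma)\lesssim\|\delta_s\|^p_{(\Ap)^*}\lesssim R_p^+\big(M_\mu(\sigma)\big)\,K_\mu(\sigma).
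\]
The constants depend on $p$ only. The same estimates hold on the subspace of the series with $a_1=0$.
\end{theorem}

\begin{proof}
The last assertion follows from the first, since multiplication by $2^{-s}$ is a contraction of $\Ap$ into that subspace. Put $Y=2x_+/p$ and $H=2h/p$, so that $Y/H=M_\mu(\sigma)=:M$. By Lemma \ref{profile}, $K_\mu(\sigma)\approx\Phi H$, and $H\ge H_0$ if $\eps_0$ is small enough.

For the lower estimate, let $g$ have spectrum in $[Y-H,Y]=[2x_-/p,2x_+/p]$, and let $f=g_{-\eps}$. Then $f(\sigma)=g(1/2)$. By Lemma \ref{basic}(i),
\[
\|f\|^p_{\Ap}\le\|g\|_p^p\int_0^\infty\big(e^{-2x_-(u-\eps)}+e^{-2x_+(u-\eps)}\big)d\mu(u)=\Big(\frac1{\phi(x_-)}+\frac1{\phi(x_+)}\Big)\|g\|_p^p .
\]
Hence $\|\delta_s\|^p\ge\Phi W_p(Y,H)/(2e)$, and Theorem \ref{W} applies.

For the upper estimate, let $f$ be a Dirichlet polynomial with $\|f\|_{\Ap}=1$, and let $g=f_\eps=\sum a_nn^{-s}$. Fix $v$ with $|v|\le1/(2h)$. By Lemma \ref{basic}(i), there is $x\ge0$ such that $\|g_u\|_p^p\ge\|g_v\|_p^p\,e^{-2x(u-v)}$ for all real $u$. Therefore
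\[
1=\int_0^\infty\|g_{u-\eps}\|_p^p\,d\mu(u)\ge\frac{\|g_v\|_p^p\,e^{2xv}}{\phi(x)} .
\]
With Lemma \ref{profile}, this gives $e^{2x_+v}\|g_v\|_p^p\le\phi(x)e^{|x-x_+|/h}\le e^2\Phi$. In other words,
\begin{equation}\label{strip}
\E|e^{Yz}g_\chi(z)|^p\le e^2\Phi\qquad\Big(|\Re z|\le\frac1{pH}\Big).
\end{equation}

Fix a smooth $\psi$, supported in $[-1,0]$, with $\sum_{j\in\Z}\psi(x-j/2)=1$. Put
\[
Y_j=Y+\frac{jH}2,\qquad g^{[j]}(s)=\sum_na_n\,\psi\Big(\frac{\log n-Y_j}H\Big)n^{-s},
\]
so that $g=\sum_jg^{[j]}$. Let $v=-\operatorname{sgn}(j)/(2pH)$, and write $e^{vHx}\psi(x)=\int k(\tau)e^{-ix\tau}d\tau$. Here $k$ is one of three Schwartz functions depending only on $p$. With $z=v+i\tau/H$,
\[
g^{[j]}_\chi(0)=\int_\R k(\tau)\,e^{(Y_j-Y)z}\,e^{Yz}g_\chi(z)\,d\tau,\qquad|e^{(Y_j-Y)z}|=e^{-|j|/(4p)} .
\]
As $k$ decreases rapidly,
\[
|g^{[j]}_\chi(0)|^p\lesssim e^{-|j|/4}\sum_{m\in\Z}\frac1{1+m^2}\sup_{m\le\tau\le m+1}|e^{Yz}g_\chi(z)|^p .
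\]
By \eqref{strip} and Lemma \ref{basic}(ii) with $\varrho=1/(2pH)$, we get $\|g^{[j]}\|_p^p\lesssim e^{-|j|/4}\Phi$.

The spectrum of $g^{[j]}$ lies in $[(M_j-1)H,M_jH]$, where $M_j=\max(1,M+j/2)$. The quotient $M_j/M$ is between $(1+|j|)^{-1}$ and $1+|j|$, so $R_p^+(M_j)\lesssim(1+|j|)^CR_p^+(M)$. Theorem \ref{W} now yields
\[
|f(\sigma)|\le\sum_j|g^{[j]}(1/2)|\lesssim\big(\Phi HR_p^+(M)\big)^{1/p}\sum_j(1+|j|)^{C/p}e^{-|j|/(4p)},
\]
and the proof is complete.
\end{proof}

\begin{corollary}\label{cor}
Let $p\ne2$. The following are equivalent, with constants allowed to depend on $\mu$:
\begin{enumerate}[(i)]
\item $\|\delta_s\|^p_{(\Ap)^*}\approx K_\mu(\sigma)$ as $\sigma\to1/2^+$;
\item $M_\mu(\sigma)$ stays bounded as $\sigma\to1/2^+$;
\item $\mu$ is doubling.
\end{enumerate}
When they hold, \eqref{doubling} is true for all $0<p<\infty$ and all $\sigma>1/2$.
\end{corollary}

\begin{proof}
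Theorem \ref{MAIN} shows that (i) and (ii) are equivalent. Write $m(u)=\mu((0,u])$.

Assume (iii). Splitting the integral defining $w(x)$ at the points $2^k/x$, $k\geq0$, gives $w(x)\approx m(1/x)$. Hence
\[
\phi(1/\eps)\approx\frac1{m(\eps)},\qquad\phi(x)\lesssim\frac{(1+\eps x)^Ce^{-2\eps x}}{m(\eps)} .
\]
It follows that $\Phi\approx1/m(\eps)$ and $x_+\lesssim1/\eps$. Since $h\ge1/(2\eps)$, we obtain (ii) and $K_\mu(\sigma)\approx1/(\eps m(\eps))$. This proves \eqref{doubling} for small $\eps$. It extends to all $\eps$ because $\|\delta_s\|$ is at least $1$ and is non-increasing in $\sigma$, by Lemma \ref{basic}(i).

Assume (ii). Let $\bar x(\eps)$ and $V(\eps)$ be the mean and the variance of the probability density $\phi/\int\phi$. By Lemma \ref{profile}, $\bar x\approx x_+$. The density is at most $e/h$, so $V\gtrsim h^2$. Since $\bar x'=-2V$, we get $(1/\bar x)'\gtrsim M_\mu(\sigma)^{-2}\gtrsim1$ for small $\eps$. Hence $x_+\lesssim1/\eps$.

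The function $\Psi=-\log w$ is concave, increasing and $o(x)$, so $\Psi'$ is positive and tends to $0$. Given a large $x$, take $\eps=\Psi'(x)/2$. Then $x$ maximises $\phi$, and so $x\le x_+\lesssim1/\Psi'(x)$. Consequently there is $D\geq1$ such that $w(x/2)\le Dw(x)$ for all $x>0$. With $T=\log(2D)$,
\[
w(x)\le m(T/x)+e^{-T}w(x/2)\le m(T/x)+\tfrac12w(x).
\]
Thus $m(2T/x)\le e^{4T}w(x)\le2e^{4T}m(T/x)$ for all $x>0$, which is (iii).
\end{proof}

\begin{example}
Let $d\mu=\pi^{-1/2}u^{-3/2}e^{-1/u}du$. Then $w(x)=e^{-2\sqrt{2x}}$, and for small $\eps$,
\[
\Phi=e^{1/\eps},\qquad h=2\eps^{-3/2},\qquad M_\mu(\sigma)\approx\eps^{-1/2}.
\]
Hence $K_\mu(\sigma)\approx\eps^{-3/2}e^{1/\eps}$. For $p>2$,
\[
\|\delta_s\|^p_{(\Ap)^*}=\eps^{(\kappa_p-3)/2}\,e^{1/\eps}\,(\log1/\eps)^{O(1)} .
\]
For $p<2$, the quotient $\|\delta_s\|^p_{(\Ap)^*}/K_\mu(\sigma)$ tends to infinity, and its logarithm has order $(\log1/\eps)^{1/3}$.
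\end{example}

\begin{remark}
Theorem \ref{MAIN} also adds to \eqref{old} for the standard weights, because it is uniform in $\alpha$. Here $w(x)=(1+x)^{-\alpha-1}$. As $\sigma\to1/2^+$, we have $K_{\mu_\alpha}(\sigma)\sim\Gamma(\alpha+2)(2\sigma-1)^{-\alpha-2}$, and $M_{\mu_\alpha}(\sigma)$ tends to a limit comparable to $\sqrt{\alpha+2}$. So every limit point of
\[
\frac{(2\sigma-1)^{\alpha+2}}{\Gamma(\alpha+2)}\,\|\delta_s\|^p_{(\mathcal A^p_\alpha)^*}
\]
lies between $cR_p^-(\sqrt{\alpha+2})$ and $CR_p^+(\sqrt{\alpha+2})$, with $c$ and $C$ independent of $\alpha$. In particular, for $p\ne2$ and large $\alpha$, the Hilbert space constant $\Gamma(\alpha+2)$ is not the asymptotic constant. It is too small when $p<2$ and too large when $p>2$.
\end{remark}

\end{document}
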